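\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Soliton Stars with an Exactly Vanishing Gravitational Constant in the Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
We prove that fermion soliton stars, cold or hot, exist at every interior redshift in a general class of scalar tensor theories, under an explicit bound on the scalar field scales. No thin wall or weak field approximation is used. An integral of the couplings decides whether the effective gravitational constant can vanish identically in a core. It does so in the model of Lohiya and Gupta, but the core is curved and the bag constant exerts no pressure in it. For this model we derive the limiting mass, radius and entropy, and establish an energy barrier for cold stars up to the critical mass.

\section{A scalar tensor theory with two vacua}

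A scalar field with two vacua can confine fermions to the region in which they are massless \cite{LW}. Lee and Pang added gravity and obtained soliton stars with thin walls \cite{LP}. Lohiya and Gupta \cite{LG}, building on \cite{zee,balls}, coupled the scalar to the curvature through a function that diverges at the inner vacuum, and argued for stars whose effective gravitational constant vanishes inside. They took the wall to be thin and the interior to be flat, and included the gravitational energy through an ansatz.

The minimally coupled equations have since been integrated numerically without the thin wall approximation \cite{DG1,DG2}, as have those of mixed stars in massless scalar tensor gravity \cite{CM}. The closest existence proofs that we know concern soliton bags in flat spacetime \cite{LT} and boson stars \cite{BW}. We know of none for gravitating fermion solitons of this type, even with minimal coupling. The proof given here covers both minimal and non-minimal coupling.

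With signature $(-+++)$ and $\hbar=c=1$, the action is
\[
S=\int d^4x\sqrt{-g}\,\Big[U(\phi)R-\tfrac12f(\phi)(\partial\phi)^2-V(\phi)+L_m\Big], \tag{1}
\]
where $L_m$ describes fermions of mass $m_f(\phi)$. The inner vacuum is $\phi=0$ and the outer one is $\phi=\phi_0$. We write $U_0=U(\phi_0)=1/(16\pi G)$ and $q=U_0/U=G_{\rm eff}/G$. The model of \cite{LG} is
\[
q=\frac{\phi^2+\epsilon^2}{\phi_0^2+\epsilon^2},\qquad fU+3U'^2=\omega,\qquad m_f=m_0\frac{\phi}{\phi_0}, \tag{2}
\]
with a constant $\omega$, which we take positive to exclude a ghost.

In terms of the Einstein metric $g_{\mu\nu}/q$, the theory has a canonical scalar $\chi$, a potential $W$ and a squared fermion mass $K$:
\[
\frac{d\chi}{d\phi}=\frac{\sqrt{U_0(fU+3U'^2)}}{U},\qquad W=q^2V,\qquad K=q\,m_f^2. \tag{3}
\]
Let the vacua lie at $\chi=0$ and $\chi=\chi_0$. We assume the following on $[0,\chi_0]$.
\begin{itemize}
\item[(H1)] $W$ and $K$ are $C^1$, and are $C^2$ for $\chi>0$ up to and slightly beyond $\chi_0$. Also $K(0)=K'(0)=W'(0)=0$, $K'>0$ for $\chi>0$, and $K(\chi_0)=m_0^2$.
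\item[(H2)] $W>0$ on $(0,\chi_0)$, $W'>0$ on some $(0,\chi_1]$, and $W(\chi_0)=W'(\chi_0)=0<W''(\chi_0)$.
\item[(H3)] $\Phi\equiv W-W(0)+\lambda K$ is convex for some $\lambda>0$.
\end{itemize}
These hold for the minimally coupled double wells of \cite{LP,DG1,DG2} with $W(0)\ge0$, where $K\propto\chi^2$.

They also hold for Eq.~(2) with $0\le\epsilon\le\phi_0$. Here we take $V$ smooth and non-negative, positive on $(0,\phi_0)$, with $V'(0)=0$, $V'\ge0$ just to the right of $0$, and a non-degenerate zero at $\phi_0$. Indeed,
\[
\sqrt{\frac{\omega}{U_0}}\,\frac{dW}{d\chi}=2q'V+qV',\qquad
\sqrt{\frac{\omega}{U_0}}\,\frac{dK}{d\chi}=\frac{2m_0^2}{\phi_0^2}\Big(\phi+\frac{\phi^3}{\phi^2+\epsilon^2}\Big).
\]
The $\phi$-derivative of the first right hand side is bounded, and that of the second is at least $2m_0^2/\phi_0^2$. Hence $\lambda$ can be chosen independently of $\epsilon$ and $\omega$.

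As in \cite{LP,DG1}, the fermions form a Thomas--Fermi gas. States of local energy $E\le\mu$ have occupation $F(E/\mu)$, with $F$ continuous and positive on $[0,1]$, and higher states are empty. The cold gas has $F=1$. A hot gas has a truncated Fermi--Dirac distribution, including antiparticles. The truncation is needed because a thermal tail would have non-zero pressure at infinity. The pressure $P$, the scalar response $D=-\partial P/\partial K$ and the energy density $\rho$ are
\[
P=\frac1{3\pi^2}\int_0^\mu F\,(E^2-K)_+^{3/2}dE,\qquad
D=\frac1{2\pi^2}\int_0^\mu F\,(E^2-K)_+^{1/2}dE, \tag{4}
\]
and $\rho=\mu\,\partial_\mu P-P=3P+2KD$. Both $P$ and $D$ increase with $\mu$ and decrease with $K$.

\subsection{Why the Einstein frame can be kept}

For $\epsilon>0$ the two frames are equivalent. If $f$ were non-negative, Eq.~(3) would put $U=\infty$ at infinite $|\chi|$. The kinetic function in Eq.~(2) avoids this. At $\epsilon=0$,
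\[
\chi=\chi_0\Big(\frac{\phi}{\phi_0}\Big)^3,\quad \chi_0=\frac{\phi_0}{3}\sqrt{\frac{\omega}{U_0}},\quad
W=V\Big(\frac{\chi}{\chi_0}\Big)^{4/3},\quad K=m_0^2\Big(\frac{\chi}{\chi_0}\Big)^{4/3}.
\]
The Einstein frame equations thus remain meaningful where $G_{\rm eff}=0$, although the Jordan metric degenerates there. We use them to define the theory at $\epsilon=0$, and we shall obtain solutions of it as limits of ordinary solutions with $\epsilon>0$.

Two features matter below. First, $W(0)=0$ whatever the bag constant $B=V(0)$. The degeneracy of the vacua, which requires fine tuning under minimal coupling \cite{DG2}, is automatic. Second, the exponent $4/3$ is less than $2$, so the field can leave its vacuum after resting there exactly. This mechanism is familiar from dead cores of elliptic equations \cite{vazquez} and from compact boson shells with V-shaped potentials \cite{shells}. Here it arises from a smooth $V$.

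\section{Exact Non-Topological Solitons}

Write the Einstein metric as $-e^{2\nu}dt^2+dl^2+r^2d\Omega^2$. Equilibrium of the gas requires $\mu\propto e^{-\nu}$. With subscripts denoting derivatives, put
\[
a=r_l,\quad b=r\nu_l,\quad c=2a+b,\quad h=\tfrac12\chi_l^2,\quad p=P-W+h,\quad y=8\pi Gr^2p.
\]
The field equations are
\begin{gather}
\chi_{ll}+\frac cr\,\chi_l=Q\equiv W'+DK', \tag{5}\\
a^2+2ab=1+y, \tag{6}\\
ra_l=ab-4\pi Gr^2(\rho+P+2h),\notag\\
rb_l=-ab-b^2+4\pi Gr^2(\rho+3P-2W). \tag{7}
\end{gather}
With the mass function defined by $a^2=1-2Gm/r$, they imply
\[
\frac{dm}{dr}=4\pi r^2(\rho+W+h),\qquad rp_l=-b(\rho+P)-2ch. \tag{8}
\]
By a {\it soliton} we mean a solution with a regular centre and $p\ge0$, in which $\chi$ is non-constant and non-decreasing, $\chi\to\chi_0$ exponentially, the gas has finite extent, and the metric is asymptotically flat with finite mass $M$. A {\it core} is a ball $l\le l_0$ on which $\chi\equiv0$, with $\chi>0$ outside it. For $\delta>0$, $l_\delta$ denotes the place where $\chi=\delta$.

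Choose $\mu_*$ so that $D(\mu_*,m_0^2)\ge\lambda$ and $P(\mu_*,m_0^2)\ge2\max W$. Let $\Lambda$ be the maximum of $(\rho+P)/\sqrt P$ for $\mu_*\le\mu\le6\mu_*$ and $0\le K\le m_0^2$. Define
\[
L_\delta=\sqrt{\frac72}\int_\delta^{\chi_0}\frac{d\chi}{\sqrt{\Phi(\chi)-\Phi(\delta)}}. \tag{9}
\]
This length is finite for $\delta>0$. Convexity gives $\Phi(\chi)-\Phi(\delta)\ge\Phi(\chi-\delta)$, so $L_\delta\le L_0$. Our condition on the theory is
\[
\sqrt{12\pi G}\,(\chi_0+\Lambda L_\delta)<\ln2. \tag{10}
\]
It says that the scales of the scalar field are sub-Planckian, and it places no restriction on the redshift of the star. The following statements are proved in the Appendix, for any gas of the form (4).

\medskip
\noindent{\bf I.} {\it Suppose that Eq.~(10) holds for some $0<\delta<\chi_1/2$. Then for every $z>0$ there is a soliton with $\chi(0)<\delta$ and $\nu(l_\delta)-\nu(0)=z$.}

\medskip
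\noindent{\bf II.} {\it Suppose that $L_0<\infty$ and that Eq.~(10) holds at $\delta=0$. Then for every $z>0$ there is a soliton with a core and with $\nu(l_0)-\nu(0)=z$. If $L_0=\infty$, no soliton has a core.}

\medskip
\noindent{\bf III.} {\it Some bound on $G$ is necessary. For fixed $W$, $K$, $F$ and sufficiently large $G$, no soliton has $\chi(0)\le\chi_1/2$.}

\medskip
When $U(0)=\infty$, a core is a region with $G_{\rm eff}\equiv0$. In the original variables the criterion $L_0<\infty$ then reads
\[
\int_0 d\phi\,\sqrt{\frac{fU+3U'^2}{V+\lambda m_f^2\,U/U_0}}<\infty. \tag{11}
\]
The minimally coupled models have $\Phi\sim\chi^2$, so they have solitons but no cores. For Eq.~(2) with $\epsilon=0$, the inequality $\Phi\ge\lambda K$ gives
\[
L_0\le3\sqrt{\frac{7}{2\lambda}}\;\frac{\chi_0}{m_0}. \tag{12}
\]
Since $\lambda$ and $\Lambda$ do not depend on $\omega$, Eq.~(10) is an explicit upper bound on $\omega$. {\it Below this bound the model has solitons with $G_{\rm eff}\equiv0$ in a core of any prescribed redshift.}

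For fixed $\delta>0$, $L_\delta$ is continuous in $\epsilon$, so statement I applies for all small $\epsilon>0$. It gives regular solutions of the Jordan frame equations with $G_{\rm eff}/G\le(\delta/\chi_0)^{2/3}+o(1)$ throughout $l\le l_\delta$. Letting $\epsilon\to0$ and then $\delta\to0$, the compactness argument in part (g) of the Appendix gives a subsequence converging to a soliton with a core of the same $z$.

The core is not flat in any frame. The Weyl tensor is proportional to $3m/(4\pi r^3)-(\rho+W-h)$. In the core this is the mean density minus the local density, which is positive for $r>0$ because $\rho\propto e^{-4\nu}$ decreases outward. By convergence, the interior is also curved for the nearby solutions with $\epsilon>0$. The reason is that Jordan densities and radii are $\rho/q^2$ and $\sqrt q\,r$. The strength of self-gravity, $(Gq)(\rho/q^2)(qr^2)$, therefore does not depend on $q$.

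\section{Soliton Stars - mass, stability and entropy}

We now take the model (2) with $\epsilon=0$ and $B>0$. In the core $\rho=3P$ and $W=h=0$. With $z=\nu-\nu(0)$ as the variable, Eqs.~(6) and (7) give
\[
b\,a_z=ab-2y,\qquad b\,b_z=3y-ab-b^2,\qquad b\,y_z=2y(a-2b). \tag{13}
\]
These describe self-gravitating radiation. The regular solution starts at $(a,b)=(1,0)$, with $b\simeq y\simeq1-a^2$, and spirals into $(2/\sqrt7,1/\sqrt7)$ \cite{SWZ}. In this section $a,b,c,y$ denote these universal functions of $z$.

For the cold gas the number density is $n=n_1P^{3/4}$, with $n_1=(12\pi^2)^{3/4}/(3\pi^2)$. We have $(re^\nu b)_l=24\pi Gr^2e^\nu P$, and $n/(e^\nu P)$ is constant. A core of radius $R$ therefore holds
\[
N=\frac{4\pi}3R^3n\,\frac by=C_NR^{3/2}\,\Gamma,\qquad \Gamma\equiv by^{-1/4},\quad C_N=\frac{4\pi n_1}{3(8\pi G)^{3/4}} \tag{14}
\]
fermions, where $n$ is evaluated at its edge.

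After the rescaling $(\chi,l,r)\to(\chi,l,r)/\chi_0$, the equations contain $G$ and $\omega$ only through $\gamma=G\chi_0^2$. Let $\sigma=\int_0^{\chi_0}\sqrt{2W}\,d\chi$ be the surface tension. Part (i) of the Appendix proves the following.

\medskip
\noindent{\bf IV.} {\it As $\gamma\to0$, every soliton with a core of redshift $z$, cold or hot, satisfies}
\[
4\pi G\sigma R\to\eta,\qquad 8\pi G^2\sigma M\to\mathcal M\equiv\eta\,[1-(a-\eta)^2], \tag{15}
\]
{\it uniformly for $z$ bounded away from zero. Here $\eta$ is the smaller root of}
\[
y-2c\eta+3\eta^2=0,\qquad \eta=\tfrac13\Big[2a+b-\sqrt{3+(a-b)^2}\Big]. \tag{16}
\]

Eq.~(16) is the junction condition \cite{israel} for a star of the Lee--Pang type. Here it is derived as a limit of exact solutions, for a potential $V$ whose vacua are {\it not} degenerate. The potential enters only through $\sigma$.

For stability we take the cold gas and bound the mass of general configurations. Let $z_*$ be the first zero of $a_z$, and $a_*=a(z_*)$. On $(0,z_*)$, $a$ decreases, and Eq.~(13) gives $d\ln\Gamma/da=-3/(2b)$. Eq.~(14) thus determines $a\in[a_*,1]$ as a function of $N$ and $R$. Define
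\[
E(N,R;\sigma)=\frac R{2G}\Big[1-\big(a(N,R)-4\pi G\sigma R\big)_+^2\Big]. \tag{17}
\]
Consider any regular, asymptotically flat, spherical initial data with $r_l>0$, on a slice orthogonal to the lines of constant $r$. The data need not be static, and the fermions may have any distribution allowed by the exclusion principle. Let the {\it wall radius} $R'$ be the largest radius at which $\chi\le\delta$. We call the data {\it admissible} if $r_l\ge a_*$ inside $R'$, which excludes very compact central lumps. Let $N_{\rm in}$ be the number of fermions inside $R'$. Part (j) of the Appendix shows that the mass $M'$ of admissible data obeys the exact inequality
\[
M'\ge E(N_{\rm in},R';\sigma_\delta),\qquad \sigma_\delta=\int_\delta^{\chi_0}\sqrt{2W}\,d\chi. \tag{18}
\]
This replaces the energy ansatz of \cite{LG}.

To find the minima of $E$, use $(4\pi G\sigma)^{-1}$ as the unit of length. At fixed $N$ we have $da/d\ln R=b$, and so, for $R<a$,
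\[
2G\,\partial_RE=-(y-2cR+3R^2)=3(R-\eta)(\eta_+-R), \tag{19}
\]
where $\eta_+$ is the larger root in Eq.~(16). Put $N_{\rm eq}(z)=C_N\eta^{3/2}\Gamma$. Then $\eta/R=(N_{\rm eq}/N)^{2/3}$, and raising $R$ at fixed $N$ lowers $z$. The equilibrium $R=\eta$ is therefore a non-degenerate minimum when $N_{\rm eq}'>0$ and a maximum when $N_{\rm eq}'<0$. Since $\mathcal M=2GE(N_{\rm eq},\eta)$ and $\partial_NE>0$, the derivatives $\mathcal M'$ and $N_{\rm eq}'$ have the same sign on $(0,z_*)$.

This sign changes before $z_*$. At $z_*$ we have $0\le a_{zz}=-3a(a-2b)/(2b)$. Equality would put the orbit on its fixed point, so $a<2b$ there. Let $z_1<z_*$ be the first point at which $a=2b$. Differentiating Eq.~(16), with $2c=3a+(1+y)/a$, gives
\[
2(c-3\eta)\,\eta_z=(1-\eta/a)\,y_z-2\eta\,(1-b/a)\,a_z, \tag{20}
\]
where $c>3\eta$ and $a>\eta$. On $(0,z_1]$ we have $y_z\ge0$, $a_z<0$ and $b<a$, so $N_{\rm eq}'>0$. At $z_*$ we have $y_z<0$ and $a_z=\Gamma_z=0$, so $N_{\rm eq}'<0$. The first stationary point $z_c$ of $\mathcal M$ thus lies in $(z_1,z_*)$.

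\medskip
\noindent{\bf V.} {\it Fix $z<z_c$, and let a cold soliton with this core redshift have fermion number $N$, mass $M$ and core radius $R$. There are constants $k,\theta>0$, depending only on $z$, such that all admissible data with the same $N$ and with $|R'/R-1|\le\theta$ satisfy}
\[
M'\ge M\,\big[1+k\,(R'/R-1)^2-o(1)\big]. \tag{21}
\]
{\it The error is uniform in the data as $\gamma\to0$, with $\delta/\chi_0\to0$ sufficiently slowly.}

\medskip
To prove this we may assume $M'\le M(1+k\theta^2)$. For small $\theta$, $2GM'/R'$ then stays away from $1$. Each fermion outside $R'$ has energy at least $\sqrt{K(\delta)}$, so
\[
N-N_{\rm in}\le\frac{M'}{\sqrt{K(\delta)}\,\sqrt{1-2GM'/R'}}.
\]
Eqs.~(14) and (15) give $M/N=O(\mu(l_0))$, and $\mu(l_0)\to0$ by part (i). Hence $N_{\rm in}/N\to1$ if $\delta$ decreases slowly enough. Part (i) also shows that Eq.~(14) counts all but a vanishing fraction of the soliton's own fermions. Eq.~(21) now follows from Eqs.~(15), (18) and (19).

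The soliton is itself admissible for small $\gamma$, since $a(z)>a_*$. It is thus surrounded by a barrier whose height is a fixed fraction of its mass.

The critical mass $M_c=\mathcal M(z_c)/(8\pi G^2\sigma)$ can be bounded by hand. At $z_1$ we have $y=2a^2-1$, $ab<2y$, and $y\le1/3$ by Eq.~(A.2). Hence $4/7<a^2\le2/3$. Both $\eta=\frac13[\frac52a-(3+a^2/4)^{1/2}]$ and $a-\eta$ increase with $a$, so $\eta>0.039$ and $a-\eta<0.73$. Therefore
\[
M_c>\frac{0.018}{8\pi G^2\sigma}. \tag{22}
\]
For the tension $\sigma=(30\,{\rm GeV})^3/6$ used in \cite{LG}, this exceeds $3\times10^{12}M_\odot$. That paper found a mass of this order for degenerate vacua, but only $2.65\,M_\odot$ for $B=(100\,{\rm MeV})^4$. The smaller figure rests on a volume energy that disappears when $U(0)$ diverges.

A hot star has the same limiting mass and radius as a cold star of equal $z$. Its entropy density in the core is $s_FP^{3/4}$, where the number $s_F$ depends only on the distribution. Replacing $n_1$ by $s_F$ in Eq.~(14) and using Eq.~(15), we can compare its entropy $\mathcal S$ with that of a black hole of the same mass:
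\[
\frac{\mathcal S}{4\pi GM^2}=\frac{2s_F}{3(2\pi)^{1/4}}\,\frac{\eta^{3/2}\,\Gamma}{\mathcal M^2}\,\big(G^{3/2}\sigma\big)^{1/2}\,[1+o(1)]. \tag{23}
\]
This is the comparison proposed at the end of \cite{LG}. For the tension above, $(G^{3/2}\sigma)^{1/2}\approx1.6\times10^{-27}$.

\section{Summary}

Under the condition (10), fermion soliton stars exist at every interior redshift, with minimal or non-minimal coupling. Cores with vanishing $G_{\rm eff}$ are governed by the integral (11), which converges in the model of Lohiya and Gupta. Their stars have curved interiors, a critical mass set by the surface tension alone, and, at fixed redshift and sub-Planckian tension, an entropy far below the black hole value.

The fermions have been treated as a gas throughout. Our stability result is an energy barrier for cold stars among admissible spherical data at small $\gamma$. We have not proved dynamical or non-spherical stability, or uniqueness at a given $z$.

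\section{Appendix}

Near a regular centre the equations consist of Eq.~(6), the integral of $dm/dr$, and
\[
\chi_l=\frac1{r^2e^\nu}\int_0^lr^2e^\nu Q\,dl.
\]
For central values $\mu_c\ge0$ and $\chi_c>0$ the sources are $C^1$. The usual contraction argument gives a unique local solution, and both it and $\chi_l/l$ depend continuously on $(\mu_c,\chi_c)$. We call a solution {\it rising} on $[0,l]$ if $p\ge0$, $\chi_l\ge0$ and $\chi\le\chi_0$ there. The letter $C$ denotes positive constants.

\medskip
\noindent{\it (a) Bounds on rising solutions.} This step is a version of the arguments in \cite{AKS}. Eqs.~(6) and (7) give
\[
rc_l=1-a^2-ab-b^2-4\pi Gr^2(\rho-3P+4W+2h)\le1-c^2/4. \tag{A.1}
\]
Since $c(0)=2$, we have $c\le2$. By Eq.~(6), $a$ cannot vanish while $y\ge0$, and $1+y=a(2c-3a)\le4a-3a^2$. It follows that
\[
\tfrac13\le a\le1,\qquad y\le\tfrac13,\qquad b\ge0,\qquad \tfrac23\le c\le2. \tag{A.2}
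\]
Thus $l/3\le r\le l$ and $2Gm/r\le8/9$. The functions $\mu$, $P$ and $p$ are non-increasing, and $h\le p(0)+\max W$. A solution cannot become singular while it is rising. We shall also use
\[
(\nu-\ln a)_l=4\pi Gr\,(\rho+P+2h)/a. \tag{A.3}
\]

\medskip
\noindent{\it (b) A solution that rises for all $l$, with $\chi$ non-constant, is a soliton.} The bound $2Gm/r\le8/9$ forces $W\to0$, so $\chi\to\chi_0$.

The gas has finite extent, by an argument like that of \cite{RR}. Otherwise $\mu\ge m_0$ everywhere. Eq.~(6) gives $d\nu/dr\ge Gm/r^2$, so $\ln(\mu/m_0)\ge Gm(r)/r\ge C/r$ at large $r$. Then $\rho\ge C(\mu^2-K)^{3/2}\ge Cr^{-3/2}$ and $m\ge Cr^{3/2}$, a contradiction.

Far outside the gas, $\xi=\chi_0-\chi\ge0$ obeys $\xi_{ll}\ge-W'\ge k_0^2\xi$ for some $k_0>0$. Being bounded, $\xi$ decays exponentially, and by convexity so does $\xi_l$. Hence $m$ converges, and so does $\nu$ by Eq.~(A.3).

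\medskip
\noindent{\it (c) The crossing length.} Suppose that a rising solution has $Q\ge\kappa\Phi'$, with $\kappa>0$, on $[l_\delta,l]$. We use Keller's comparison \cite{keller}. Put $t=l-l_\delta$. Since $c/r\le6/t$, we have $(t^6\chi_t)_t\ge\kappa t^6\Phi'(\chi)$.

Let $\psi_{tt}=\kappa\Phi'(\psi)/7$, with $\psi(0)=\delta$ and $\psi_t(0)=0$. As $\Phi'$ is non-decreasing, $\psi_t\le t\psi_{tt}$, and so $(t^6\psi_t)_t\le\kappa t^6\Phi'(\psi)$. Thus $u=\psi-\chi$ obeys $(t^6u_t)_t\le Ct^6u_+$ with zero initial data. Gronwall's inequality gives $u\le0$, and hence
\[
l-l_\delta\le\sqrt{\frac7{2\kappa}}\int_\delta^{\chi(l)}\frac{d\chi}{\sqrt{\Phi(\chi)-\Phi(\delta)}}
\le\sqrt{\frac7{2\kappa}}\int_0^{\chi(l)}\frac{d\chi}{\sqrt\Phi}. \tag{A.4}
\]

\medskip
\noindent{\it (d) A dense gas overshoots.} Assume Eq.~(10), and let a solution rise up to $l_\delta$ with $\mu(l_\delta)\ge6\mu_*$. We claim that it reaches $\chi_0$ with $\chi_l>0$ and $p>0$.

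As long as $\mu\ge\mu_*$ and $\chi\le\chi_0$, we have $Q\ge\Phi'>0$ and $p\ge P/2+h>0$. The solution keeps rising, and by (c) this stage has length at most $L_\delta$. During it, $y\le1/3$ gives $12\pi Gr^2(P+\chi_l^2)\le1$. Eq.~(A.3) then yields
\[
(\nu-\ln a)_l\le\sqrt{12\pi G}\,\Big(\frac{\rho+P}{\sqrt P}+\chi_l\Big).
\]
If $\mu$ fell from $6\mu_*$ to $\mu_*$ during the stage, integration would give
\[
\ln6\le\ln3+\sqrt{12\pi G}\,(\Lambda L_\delta+\chi_0),
\]
contrary to Eq.~(10). The stage therefore ends at $\chi=\chi_0$.

\medskip
\noindent{\it (e) The wall cannot be too far out.} Let a solution rise from $\chi(0)\le\chi_1/2$ to $\chi_1$, passing $\chi_1/2$ at radius $r_1$ and $3\chi_1/4$ at $r_2$. Put $2h_0=W(3\chi_1/4)-W(\chi_1/2)$. Beyond $r_1$ we have
\[
P\le W(\chi_1/2)+\frac1{24\pi Gr_1^2}.
\]
If $r_1$ is large, then $h\ge W-P\ge h_0$ for $3\chi_1/4\le\chi\le\chi_1$, and this range is crossed at $r\le2r_2$. Eqs.~(8) and (A.2) give
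\[
\frac{\chi_1\sqrt{2h_0}}{12\,r_2}\le p(r_2)\le\frac1{24\pi Gr_2^2}.
\]
Hence $r_1\le R_1$, where $R_1$ depends only on $G$ and on $W$ in $[\chi_1/2,\chi_1]$.

\medskip
\noindent{\it (f) Shooting.} We first prove I under the extra assumption that $Q\le C\chi$ for bounded $\mu$. The method is a two-parameter form of overshooting and undershooting \cite{coleman}. Take central data in the rectangle
\[
0\le\mu_c\le6\mu_*e^z,\qquad \chi_-\le\chi_c\le\delta,
\]
with $\chi_->0$ small. Let $\mathcal U$ be the set of data for which $p$ or $\chi_l$ is negative somewhere before $\chi$ reaches $\chi_0$. Let $\mathcal O$ be the set for which $\chi$ reaches $\chi_0$ at a finite $l_1$, with $p>0$ on $[0,l_1]$ and $\chi_l>0$ on $(0,l_1]$. These sets are disjoint. They are relatively open, by continuous dependence and $\chi_{ll}(0)=Q/3>0$. Let $X$ be the compact remainder.

Data in $X$ give solitons. Such a solution rises as long as $\chi<\chi_0$, so by (b) we need only exclude its reaching $\chi_0$ at a finite $l_1$. The function $v=\chi_l$ satisfies
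\[
v_{ll}+\frac cr\,v_l+\big[(c/r)_l-\partial_\chi Q\big]v=\mu_l\,\partial_\mu Q\le0.
\]
By Hopf's boundary lemma, $v_l<0$ at the first zero of $v$ in $(0,l_1]$, if there is one. A zero before $l_1$ would place the data in $\mathcal U$. A zero at $l_1$ is impossible, since there $v_l=DK'\ge0$. So $v>0$ on $(0,l_1]$ and $p\ge p(l_1)>0$. The data would then lie in $\mathcal O$, a contradiction.

The function $Z=\nu(l_\delta)-\nu(0)$ is continuous on $X$, because $\chi$ increases strictly while $0<\chi\le\chi_1$. On the boundary of the rectangle we know the following.
\begin{itemize}
\item The side $\mu_c=0$ lies in $\mathcal U$, since $p(0)<0$.
\item The side $\chi_c=\chi_-$ lies in $\mathcal U$ if $\chi_-$ is small. Otherwise the bound $\chi\le\chi_-\cosh(\sqrt C\,l)$ would contradict (e).
\item On the side $\chi_c=\delta$, points of $X$ have $Z=0$.
\item On the side $\mu_c=6\mu_*e^z$, points of $X$ have $Z>z$, by (d). Also by (d), the corner $(6\mu_*e^z,\delta)$ lies in $\mathcal O$.
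\end{itemize}
Thus $X$ separates this corner from the opposite one. If a closed subset of a rectangle separates two points, one of its connected components does so too \cite{kur}. That component meets both boundary arcs joining the corners. It therefore contains a point with $Z=0$ and a point with $Z>z$, and hence a point with $Z=z$.

\medskip
\noindent{\it (g) The general case and the core.} Let $\vartheta_n$ be the mollification of $\max(\chi,0)$ by an even kernel that is positive exactly on $(-1/n,1/n)$. Replace $W,K$ by $W\circ\vartheta_n,K\circ\vartheta_n$. The inner vacuum moves to $-1/n$, where $Q\le C_n(\chi+1/n)$, and nothing changes for $\chi\ge1/n$. Convexity was used only for $\chi\ge\delta$. So (f) applies with $\delta_n=\delta$ in case I, and with $\delta_n=1/n$ in case II.

The resulting solitons have bounded $\mu_c$, bounded $l_{\delta_n}$ by (e), and bounded energy density by (a). The integral equations give $1-a^2\le Cr^2$ and $\nu_l,\chi_l\le Cr$. Hence $a_l$ and $\chi_{ll}$ are locally bounded, uniformly in $n$. By the Arzel\`a--Ascoli theorem a subsequence converges to a solution of the original integral equations. The limit rises for all $l$, and reaches $\chi_1/2$ by (e). It is a soliton by (b). This proves I.

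In case II the limit has $\chi\equiv0$ up to $l_0=\lim l_{\delta_n}$, with $\nu(l_0)-\nu(0)=z$. Here $\mu>0$, for otherwise $p\ge0$ would make the ball empty and $z=0$. Suppose that $\chi\equiv0$ up to $l_0+\tau$. On that interval the approximants have $D$ bounded below and $W'\ge0$, so $Q\ge\kappa\Phi'$ beyond $l_{\delta_n}$, with $\kappa$ independent of $n$. Eq.~(A.4) and $L_0<\infty$ then force $\tau=0$. The core thus ends exactly at $l_0$.

\medskip
\noindent{\it (h) The converse statements.} Just outside a core, $h_l\le Q\chi_l\le C\Phi'\chi_l$. Therefore $\chi_l\le C\sqrt\Phi$ and $\int_0^{\chi(l)}d\chi/\sqrt\Phi\le C(l-l_0)<\infty$. This completes II.

For III, all constants are independent of $G$. Since $\rho\ge3P$ and $P$ decreases, $8\pi Gr^2P\le2Gm/r<1$. The ratio $D/\sqrt P$ is a continuous function of $K/\mu^2\in[0,1)$ and tends to zero at $1$, so it is bounded. Hence $Q\le C[1+1/(\sqrt G\,r)]$ and $\chi_l\le C(r+G^{-1/2})$. Let $\chi$ cross $[\chi_1/2,\chi_1]$ between the radii $r-\Delta$ and $r$. As $W$ is bounded below there, $2Gm/r<1$ gives $\Delta^2\le r\Delta\le C/G$. Thus
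\[
\chi_1/2\le C\,(r+G^{-1/2})\,\Delta\le C/G,
\]
which fails for large $G$.

\medskip
\noindent{\it (i) The limit $\gamma\to0$.} By scaling, fix $W,K$ and let $G\to0$. It suffices to consider subsequences along which the edge values $a,b,y$ converge. The limit of $y$ is positive. Applying (d) with small $\delta$ gives $\mu(l_0)\le6\mu_*$. We may therefore assume $\mu(l_0)\to\bar\mu$, and we have $R^2=y/(8\pi GP)\to\infty$.

Put $t=l-l_0$. Both $c/r$ and $\nu_l$ are $O(1/R)$. Along a subsequence, $\chi$ converges locally in $C^1$ to a solution of $\chi_{tt}=Q(\bar\mu,\chi)$ with first integral
\[
h=W+P(\bar\mu,0)-P(\bar\mu,K).
\]
Since $B>0$, we have $Q\ge W'\ge\kappa\Phi'$ near $\chi=0$, uniformly in $G$. By Eq.~(A.4), the limit is positive for $t>0$. If $\bar\mu>0$ it would cross $\chi_0$, which is impossible. So $\bar\mu=0$, and the limit is the kink $\chi_t=\sqrt{2W}$.

The gas ends where $K=\mu^2$, hence at bounded $t$. The part outside the core carries a vanishing fraction of its number and entropy. The decay estimate in (b) now holds uniformly in $G$, so $\int2h\,dt$ and $\int2W\,dt$ both tend to $\sigma$.

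Divide Eqs.~(7) by $r$ and integrate over $0\le t\le\sqrt R$. The geometric terms contribute $O(R^{-1/2})$ and the gas contributes $O(1/R)$. Thus $a$ and $b$ both fall by $4\pi GR\,[\sigma+o(1)]+o(1)$. By Eq.~(A.2), $4\pi G\sigma R$ is bounded; let $\eta$ be any of its limit points. At $t=\sqrt R$, both $y$ and the remaining mass are exponentially small. Hence $2GM/R\to1-(a-\eta)^2$, and Eq.~(6) becomes
\[
(a-\eta)^2+2(a-\eta)(b-\eta)=1.
\]
This is the quadratic in Eq.~(16). Outside the wall Eq.~(A.2) requires $c-3\eta>0$, which selects the smaller root. This proves IV.

\medskip
\noindent{\it (j) The mass inequality.} On the slices considered, the constraint is $dm/dr=4\pi r^2\rho_{\rm tot}$, with $\rho_{\rm tot}\ge\rho_{\rm gas}+W+h$. Put $a=r_l$ and $w=8\pi Gr^2\rho_{\rm tot}/3$, so that $2ra_l=1-a^2-3w$. The exclusion principle gives $n\le n_1(\rho_{\rm tot}/3)^{3/4}$. The enclosed fermion number therefore obeys
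\[
N_l\le3C_N\,r^{1/2}w^{3/4}.
\]
We compare it with the radiation balls, whose extremal property was studied in \cite{SWZ}. For $r\le R'$, regard $b,y,\Gamma$ as the functions of $a\in[a_*,1]$ defined by Eq.~(13). There are no fermions where $m=0$. Where $m>0$, the relations $d\ln\Gamma/da=-3/(2b)$ and $a^2+2ab=1+y$ give
\[
(r^{3/2}\Gamma)_l=\tfrac32r^{1/2}y^{-1/4}(ab-ra_l)=\tfrac34r^{1/2}y^{-1/4}(y+3w)\ge3r^{1/2}w^{3/4}. \tag{A.5}
\]
The last step is the inequality between arithmetic and geometric means. Integrating, $N_{\rm in}\le C_NR'^{3/2}\Gamma(a(R'))$. As $\Gamma$ decreases with $a$, this means $a(R')\le a(N_{\rm in},R')$.

For $r\ge R'$ put $\bar a=(1-2Gm/R')_+^{1/2}$, so that $\bar a\le a$. Bogomolny's inequality $W+h\ge\sqrt{2W}\,|\chi_l|$ gives $m_l\ge4\pi R'^2\,\bar a\sqrt{2W}\,|\chi_l|$. As long as $\bar a>0$, this is
\[
\bar a_l\le-4\pi GR'\sqrt{2W}\,|\chi_l|.
\]
The field runs from $\delta$ to $\chi_0$, so $\bar a(\infty)\le(a(R')-4\pi G\sigma_\delta R')_+$. Since $2GM'\ge R'[1-\bar a(\infty)^2]$, Eq.~(18) follows.

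\end{document}
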